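\documentclass{article}

\usepackage{parskip}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{propositionIntro}[theoremIntro]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\di}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
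\newcommand{\Egr}{\mathcal{E}_{\mathrm{GR}}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}

\numberwithin{equation}{section}

\title{A short proof of the duality theorem for the Graham--Reichert energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Martino's duality theorem for closed hypersurfaces of $\R^5$. It states that, up to a topological term, the Graham--Reichert energy equals a Paneitz-type energy of the conformal Gauss map $Y$ and also, when the metric induced by $Y$ is nondegenerate, an Einstein--Hilbert-type functional of that metric. We obtain the second identity without the normal bundle or the second fundamental form of $Y$. Instead, we compare the Levi-Civita connection of the induced metric with a metric connection whose curvature is read off from the Gauss equation of the hypersurface. The argument is pointwise.
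\end{abstract}

\section{Introduction}

Conformal geometry attaches to a submanifold various integrals of curvature that do not change when the ambient metric is rescaled, see \cite{MN} for classification results. For a closed surface in $\R^3$, the basic example is the Willmore energy. Up to a topological term and a constant factor, it is $\int|\Ao|^2\,\dd\vol_g$, where $g$ is the first fundamental form and $\Ao$ is the traceless part of the second fundamental form $A$.

In dimension four, there are such invariants involving derivatives of $A$. One of them comes from the area renormalisation of Graham--Witten \cite{GW} and was computed by Graham--Reichert \cite{GR} and Zhang \cite{Zhang}. In codimension one, Guven \cite{Guven} had found it by another method. For an immersion $\Phi\colon\Sigma^4\to\R^5$ with mean curvature $H=\frac14\tr A$, it reads
\begin{equation*}
\Egr\coloneqq\int_\Sigma\left(|\nabla H|^2-H^2|A|^2+7H^4\right)\dd\vol_g .
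\end{equation*}
Related functionals are discussed in \cite{BGW} and in the survey \cite{LMR}.

Bryant's study of Willmore surfaces \cite{Bryant} rests on the conformal Gauss map $Y$, which sends each point to its mean curvature sphere, seen as a point of de Sitter space. For a surface, $\int|\Ao|^2\,\dd\vol_g$ is both the Dirichlet energy of $Y$ and twice its area. Martino \cite{Martino} found the four-dimensional counterpart of these two identities. Here $Y$ takes values in the unit quadric $\s^{5,1}$ of the Minkowski space $(\R^7,\eta)$ and is given by \eqref{eq:Y} below. The role of the Laplacian is taken by the Paneitz operator
\begin{equation*}
P_gf\coloneqq\Delta_g^2f-\di_g\left[\left(\tfrac23\Scal_g-2\Ric_g\right)\nabla f\right],
\end{equation*}
which acts on $Y$ componentwise.

\begin{theoremIntro}[{\cite[Theorem 1]{Martino}}]\label{th:main}
Consider a smooth immersion $\Phi\colon\Sigma\to\R^5$ of a closed, connected, orientable $4$-manifold, with conformal Gauss map $Y$. Then
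\begin{equation}\label{eq:main_P}
\Egr=4\pi^2\chi(\Sigma)+\frac14\int_\Sigma\left(\scal{Y}{P_gY}_\eta-\frac43|\nabla Y|^4_{g,\eta}-4\det\Ao\right)\dd\vol_g .
\end{equation}
If $\det\Ao$ has no zero, then $\ggo\coloneqq Y^*\eta$ is a Riemannian metric and, with $\ve\coloneqq\sign(\det\Ao)$,
\begin{equation}\label{eq:main_S}
\Egr=4\pi^2\chi(\Sigma)+\frac\ve2\int_\Sigma\left(6-\Scal_\ggo\right)\dd\vol_\ggo .
\end{equation}
\end{theoremIntro}

Our purpose is to give a simpler proof of this theorem. We show that the last term in each identity is the integral of the same function,
\begin{equation}\label{eq:def_q}
q\coloneqq|\nabla H|^2-H^2|A|^2+7H^4-3\det A .
\end{equation}
Three comments situate the argument with respect to earlier work.

\begin{enumerate}
\item Most of the work lies in \eqref{eq:main_S}. The only earlier proof that we know of is that of \cite{Martino}, which treats $Y$ as a submanifold of codimension two in $\s^{5,1}$. It solves for a second null normal, with an approximation argument where $H$ and $\nabla H$ both vanish. It then computes the second fundamental form of $Y$, applies the Gauss equation, integrates a $\ggo$-Hessian of $H$ by parts, and removes the negative powers of $\Ao$ with the Cayley--Hamilton theorem. None of these steps is needed here.

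\item We use only that $\ggo=g(\Ao\,\cdot,\Ao\,\cdot)$. The connection $\Ao^{-1}\nabla\Ao$ preserves $\ggo$, and its curvature is conjugate to that of $g$. By the Codazzi equation, it differs from the Levi-Civita connection of $\ggo$ by a tensor that is linear in $\nabla H$. The two scalar curvatures therefore differ by a divergence and a term quadratic in $\nabla H$. Because $\tr\Ao=0$, this term is exactly $2|\nabla H|^2/\det\Ao$.

\item Identity \eqref{eq:main_P} is a direct computation. Ours follows that of \cite{Martino}, written in terms of the symmetric functions of $\Ao$. As noted in \cite{Martino}, a relation of this kind modulo lower-order terms appears earlier in \cite{BGW}.
\end{enumerate}

The argument outlined in the second comment gives the following local form of \eqref{eq:main_S}, for which $\Sigma$ need not be compact.

\begin{propositionIntro}\label{pr:local}
Let $\Phi$ be a smooth immersion of an orientable $4$-manifold into $\R^5$. On the open set $\{\det\Ao\neq0\}$, we have
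\begin{equation}\label{eq:local}
\frac12\left(6-\Scal_\ggo\right)=\frac{q}{\det\Ao}+\di_\ggo W,
\qquad\text{where}\quad
W\coloneqq\Ao^{-3}\nabla H-\tr\big(\Ao^{-1}\big)\,\Ao^{-2}\nabla H .
\end{equation}
\end{propositionIntro}

The tools are classical. Conjugating a connection by an invertible tensor is an old device, see for instance Hicks \cite{Hicks}. The tensor $K$ of Section \ref{sub:connection} is the one that defines connections with vectorial torsion \cite{AK}. The comparison of scalar curvatures in Lemma \ref{lm:torsion} is standard in Einstein--Cartan theory, see for instance \cite[Lemma 2.5]{PS}. The formulae for $\dd Y$, $\ggo$ and $\Delta_gY$ are in \cite{Martino}, and Lemma \ref{lm:connection} is equivalent to the expression given there for the Christoffel symbols of $\ggo$. What is new is the way these facts are combined in Section \ref{sub:scalar}. We prove all of them below. The only results quoted are the fundamental equations of a hypersurface, Newton's identities and the Gauss--Bonnet theorem.

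\textbf{Structure of the paper:} Section \ref{se:immersions} fixes the notation and reduces $\Egr$ to the integral of $q$. Section \ref{se:geometry} describes $\ggo$ and its Levi-Civita connection. Proposition \ref{pr:local} and Theorem \ref{th:main} are proved in Section \ref{se:energy}. Appendix \ref{se:appendix} contains the comparison formula for scalar curvatures.

\section{Immersions in $\R^5$}\label{se:immersions}

\subsection{Notation and fundamental equations}

Fix a unit normal $n$ along $\Phi$. We identify tangent vectors with their images under $\dd\Phi$, and we regard $A$ and $\Ao=A-H\,\mathrm{Id}$ as $g$-symmetric endomorphisms of $T\Sigma$. We write $\partial_X$ for the derivative of a vector-valued function along $X$. The symbol $\nabla$ denotes the Levi-Civita connection and the gradient of $g$, and $R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$. For tangent fields $X$ and $Z$, we have
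\begin{equation}\label{eq:weingarten}
\partial_Xn=-AX,\qquad \partial_XZ=\nabla_XZ+g(AX,Z)\,n .
\end{equation}
The Codazzi equation $(\nabla_XA)Z=(\nabla_ZA)X$ and its trace give
\begin{equation}\label{eq:codazzi}
(\nabla_X\Ao)Z-(\nabla_Z\Ao)X=\dd H(Z)\,X-\dd H(X)\,Z,\qquad \di_g\Ao=3\nabla H .
\end{equation}
At a given point, $e_1,\dots,e_4$ denotes a $g$-orthonormal basis with $\Ao e_i=\lambda_ie_i$. We use it only to evaluate tensors at that point, so no regularity of the eigenvectors is required. The Gauss equation yields
\begin{equation}\label{eq:gauss}
g\big(R(e_i,e_j)e_j,e_i\big)=(H+\lambda_i)(H+\lambda_j)\qquad\text{for } i\neq j .
\end{equation}
Let $\sigma_k$ be the $k$-th elementary symmetric function of the $\lambda_i$. Thus $\sigma_1=0$ and $\sigma_4=\det\Ao$, and Newton's identities read
\begin{equation}\label{eq:newton}
|\Ao|^2=\sum_i\lambda_i^2=-2\sigma_2,\qquad \sum_i\lambda_i^3=3\sigma_3,\qquad \sum_i\lambda_i^4=2\sigma_2^2-4\sigma_4 .
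\end{equation}
Inserting $|A|^2=4H^2-2\sigma_2$ and $\det A=H^4+\sigma_2H^2+\sigma_3H+\sigma_4$ into \eqref{eq:def_q}, we find
\begin{equation}\label{eq:q}
q=|\nabla H|^2-\sigma_2H^2-3\sigma_3H-3\sigma_4 .
\end{equation}
If $\Sigma$ is closed, the Gauss--Bonnet theorem for immersed hypersurfaces \cite{Hopf} states that
\begin{equation*}
\int_\Sigma\det A\,\dd\vol_g=\tfrac12\vol(\s^4)\,\chi(\Sigma)=\tfrac{4\pi^2}{3}\chi(\Sigma).
\end{equation*}
In that case, \eqref{eq:def_q} gives
\begin{equation}\label{eq:reduction}
\Egr=4\pi^2\chi(\Sigma)+\int_\Sigma q\,\dd\vol_g .
\end{equation}

\subsection{The conformal Gauss map}

Let $\eta=(\dd x^1)^2+\dots+(\dd x^6)^2-(\dd x^7)^2$. For $v\in\R^5$, define along $\Sigma$
\begin{equation*}
\nu\coloneqq\left(\Phi,\ \tfrac{|\Phi|^2-1}{2},\ \tfrac{|\Phi|^2+1}{2}\right),\qquad
L(v)\coloneqq\big(v,\ \scal{v}{\Phi},\ \scal{v}{\Phi}\big).
\end{equation*}
The conformal Gauss map is
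\begin{equation}\label{eq:Y}
Y\coloneqq H\nu+L(n).
\end{equation}
The definitions give at once
\begin{equation}\label{eq:products}
\scal{\nu}{\nu}_\eta=0,\qquad \scal{\nu}{L(v)}_\eta=0,\qquad \scal{L(v)}{L(w)}_\eta=\scal{v}{w}.
\end{equation}
We also have $\partial_X\nu=L(X)$ and, for any map $v\colon\Sigma\to\R^5$,
\begin{equation}\label{eq:dL}
\partial_X\big(L(v)\big)=L(\partial_Xv)+\scal{v}{X}(0,1,1).
\end{equation}
Taking $v=n$ and using \eqref{eq:weingarten}, we obtain
\begin{equation}\label{eq:dY}
\partial_XY=\dd H(X)\,\nu-L(\Ao X).
\end{equation}

\section{Geometry of the conformal Gauss map}\label{se:geometry}

\subsection{The induced metric}

By \eqref{eq:products} and \eqref{eq:dY}, the tensor $\ggo=Y^*\eta$ is
\begin{equation}\label{eq:metric}
\ggo(X,Z)=g(\Ao X,\Ao Z).
\end{equation}
For the rest of this section, we work on the open set $\{\sigma_4\neq0\}$. There $\ggo$ is Riemannian, $\dd\vol_\ggo=|\sigma_4|\,\dd\vol_g$, and $\Ao$ is a bundle isometry from $(T\Sigma,\ggo)$ to $(T\Sigma,g)$.

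\subsection{The Levi-Civita connection of $\ggo$}\label{sub:connection}

Transporting $\nabla$ by this isometry gives a connection
\begin{equation*}
\nb_XZ\coloneqq\Ao^{-1}\nabla_X(\Ao Z).
\end{equation*}
It preserves $\ggo$, and its curvature is $\Rb(X,Z)=\Ao^{-1}R(X,Z)\Ao$. To correct its torsion, we set
\begin{equation*}
u\coloneqq\Ao^{-1}\nabla H,\qquad K_XZ\coloneqq g(u,Z)\,X-g(X,Z)\,u,\qquad C_X\coloneqq\Ao^{-1}K_X\Ao .
\end{equation*}
The endomorphism $K_X$ is skew-symmetric for $g$, hence $C_X$ is skew-symmetric for $\ggo$.

\begin{lemma}\label{lm:connection}
The Levi-Civita connection of $\ggo$ is $\nb-C$.
\end{lemma}

\begin{proof}
This connection preserves $\ggo$, since $\nb$ does and $C_X$ is skew-symmetric. Its torsion $T$ satisfies
\begin{equation*}
\Ao\,T(X,Z)=\left[(\nabla_X\Ao)Z-(\nabla_Z\Ao)X\right]-\left[K_X\Ao Z-K_Z\Ao X\right].
\end{equation*}
We have $K_X\Ao Z=\dd H(Z)\,X-g(X,\Ao Z)\,u$, and $\Ao$ is symmetric. So the second bracket is $\dd H(Z)\,X-\dd H(X)\,Z$, which equals the first by \eqref{eq:codazzi}.
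\end{proof}

\section{The two energy identities}\label{se:energy}

\subsection{Scalar curvature}\label{sub:scalar}

\begin{proof}[Proof of Proposition \ref{pr:local}]
Fix a point where $\sigma_4\neq0$. The vectors $f_i\coloneqq e_i/\lambda_i$ satisfy $\Ao f_i=e_i$, so they form a $\ggo$-orthonormal basis. Write $K_i\coloneqq K_{e_i}$ and $u=\sum_iu_ie_i$. Then $\lambda_iu_i=\dd H(e_i)$ and
\begin{equation}\label{eq:K}
K_ie_i=u_ie_i-u,\qquad K_ie_j=u_je_i\quad\text{for } i\neq j .
\end{equation}
In particular, $\sum_iC_{f_i}f_i=\Ao^{-1}\sum_i\lambda_i^{-1}(u_ie_i-u)=W$.

By Lemma \ref{lm:connection}, we can apply the comparison formula of Lemma \ref{lm:torsion} to $\nb$. Since $\Rb$ and $C$ are the conjugates of $R$ and $K$ by the isometry $\Ao$, it becomes
\begin{equation}\label{eq:two_sums}
\Scal_\ggo+2\di_\ggo W=\sum_{i\neq j}\frac{g\big(R(e_i,e_j)e_j,e_i\big)}{\lambda_i\lambda_j}-\sum_{i\neq j}\frac{g\big([K_i,K_j]e_j,e_i\big)}{\lambda_i\lambda_j},
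\end{equation}
where the sums run over the twelve ordered pairs of distinct indices. By \eqref{eq:gauss}, the first sum multiplied by $\sigma_4$ is
\begin{equation}\label{eq:first_sum}
\sigma_4\sum_{i\neq j}\left(1+\frac{H}{\lambda_i}\right)\left(1+\frac{H}{\lambda_j}\right)=12\sigma_4+6\sigma_3H+2\sigma_2H^2 .
\end{equation}
For the second sum, let $k,l$ be the two indices other than $i,j$. Skew-symmetry and \eqref{eq:K} give
\begin{equation*}
g\big([K_i,K_j]e_j,e_i\big)=g(K_ie_j,K_je_i)-g(K_ie_i,K_je_j)=0-\left(u_k^2+u_l^2\right).
\end{equation*}
Moreover, $\sigma_4/(\lambda_i\lambda_j)=\lambda_k\lambda_l$, and each set $\{k,l\}$ arises from two ordered pairs $(i,j)$. Since $\sum_{l\neq k}\lambda_l=-\lambda_k$, the second sum multiplied by $\sigma_4$ is
\begin{equation}\label{eq:second_sum}
-2\sum_{k<l}\lambda_k\lambda_l\left(u_k^2+u_l^2\right)=-2\sum_k\lambda_ku_k^2\sum_{l\neq k}\lambda_l=2\sum_k\lambda_k^2u_k^2=2|\nabla H|^2 .
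\end{equation}
Substituting \eqref{eq:first_sum} and \eqref{eq:second_sum} into \eqref{eq:two_sums} and comparing with \eqref{eq:q}, we get
\begin{equation*}
\sigma_4\left(\Scal_\ggo+2\di_\ggo W\right)=12\sigma_4+6\sigma_3H+2\sigma_2H^2-2|\nabla H|^2=6\sigma_4-2q .
\end{equation*}
This is \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main_S}]
The sign $\ve$ is constant because $\Sigma$ is connected. Integrate \eqref{eq:local} against $\ve\,\dd\vol_\ggo=\sigma_4\,\dd\vol_g$. As $\Sigma$ is closed, the divergence contributes nothing, and
\begin{equation*}
\frac\ve2\int_\Sigma\left(6-\Scal_\ggo\right)\dd\vol_\ggo=\int_\Sigma q\,\dd\vol_g .
\end{equation*}
The claim now follows from \eqref{eq:reduction}.
\end{proof}

\begin{remark}
Formula \eqref{eq:local} can be checked by hand on a cylinder $\gamma\times\R^3$, where $\gamma$ is a plane curve with arc length $s$ and curvature $4H(s)>0$. The eigenvalues of $\Ao$ are $3H,-H,-H,-H$, and the warped product $\ggo=H^2(9\,\dd s^2+|\dd x|^2)$ satisfies $\sigma_4\Scal_\ggo=2HH''$. On the other hand, $q=(H')^2-9H^4$ and $\sigma_4\di_\ggo W=-(HH')'$. After multiplication by $\sigma_4=-3H^4$, both sides of \eqref{eq:local} equal $-9H^4-HH''$.
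\end{remark}

\subsection{The Paneitz energy}

Here $\det\Ao$ is allowed to vanish.

\begin{proof}[Proof of \eqref{eq:main_P}]
Integration by parts gives
\begin{equation}\label{eq:parts}
\int_\Sigma\scal{Y}{P_gY}_\eta\dd\vol_g=\int_\Sigma\left(|\Delta_gY|^2_\eta+\tfrac23\Scal_g\,|\nabla Y|^2_{g,\eta}-2\scal{\Ric_g}{\ggo}_g\right)\dd\vol_g ,
\end{equation}
where $|\nabla Y|^2_{g,\eta}=\tr_g\ggo=-2\sigma_2$ by \eqref{eq:metric} and \eqref{eq:newton}. We take the divergence of \eqref{eq:dY}, using \eqref{eq:dL} and \eqref{eq:weingarten}, and then apply \eqref{eq:codazzi}:
\begin{align*}
\Delta_gY&=(\Delta_gH)\,\nu+L(\nabla H)-L\big(\di_g\Ao+\tr(A\Ao)\,n\big)-(\tr\Ao)\,(0,1,1)\\
&=(\Delta_gH)\,\nu-L\big(2\nabla H+|\Ao|^2n\big).
\end{align*}
Summing \eqref{eq:gauss} over $j\neq i$ gives $\Ric_g(e_i,e_i)=3H^2+2H\lambda_i-\lambda_i^2$, hence $\Scal_g=12H^2+2\sigma_2$. Also, $\ggo(e_i,e_j)=\lambda_i^2\delta_{ij}$. By \eqref{eq:products} and \eqref{eq:newton}, we obtain
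\begin{align*}
|\Delta_gY|^2_\eta&=4|\nabla H|^2+4\sigma_2^2,\\
\tfrac23\Scal_g\,|\nabla Y|^2_{g,\eta}&=-16\sigma_2H^2-\tfrac83\sigma_2^2,\\
-2\scal{\Ric_g}{\ggo}_g&=12\sigma_2H^2-12\sigma_3H+4\sigma_2^2-8\sigma_4,\\
-\tfrac43|\nabla Y|^4_{g,\eta}-4\det\Ao&=-\tfrac{16}{3}\sigma_2^2-4\sigma_4 .
\end{align*}
When these four lines are added, the terms in $\sigma_2^2$ cancel, and the sum is $4q$ by \eqref{eq:q}. Together with \eqref{eq:parts} and \eqref{eq:reduction}, this proves \eqref{eq:main_P} and completes the proof of Theorem \ref{th:main}.
\end{proof}

\appendix

\section{Scalar curvature of a metric connection}\label{se:appendix}

\begin{lemma}\label{lm:torsion}
Let $\ggo$ be a Riemannian metric with Levi-Civita connection $D$, and let $C$ be a $1$-form with values in the $\ggo$-skew-symmetric endomorphisms of the tangent bundle. Denote by $\Rb$ the curvature of $D+C$ and by $W$ the vector field $\sum_iC_{f_i}f_i$, where $(f_i)$ is any $\ggo$-orthonormal basis. Then
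\begin{equation*}
\Scal_\ggo+2\di_\ggo W=\sum_{i\neq j}\ggo\big(\Rb(f_i,f_j)f_j,f_i\big)-\sum_{i\neq j}\ggo\big([C_{f_i},C_{f_j}]f_j,f_i\big).
\end{equation*}
\end{lemma}

\begin{proof}
Since $D$ is torsion-free, expanding the definition of curvature gives
\begin{equation*}
\Rb(X,Z)=R^D(X,Z)+(D_XC)_Z-(D_ZC)_X+[C_X,C_Z].
\end{equation*}
Take $(X,Z)=(f_i,f_j)$, apply both sides to $f_j$, pair with $f_i$, and sum over all $i$ and $j$. The first term on the right gives $\Scal_\ggo$. Because $D$ commutes with traces, the second gives
\begin{equation*}
\sum_{i,j}\ggo\big((D_{f_i}C)_{f_j}f_j,f_i\big)=\sum_i\ggo(D_{f_i}W,f_i)=\di_\ggo W .
\end{equation*}
The endomorphism $(D_{f_j}C)_{f_i}$ is skew-symmetric, so the third term gives $\sum_{i,j}\ggo\big((D_{f_j}C)_{f_i}f_i,f_j\big)=\di_\ggo W$ as well. In the two remaining sums, the terms with $i=j$ vanish.
\end{proof}

\end{document}
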